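\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\CC}{C^\infty}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\f}{\varphi}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}

\title{A closed formula for Hadamard states\\ on globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
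We give a closed formula for a Hadamard two-point-function of any formally self-adjoint wave operator on a Riemannian vector bundle over a globally hyperbolic spacetime. Solutions are multiplied by a weight and a cut-off in time, Fourier transformed in the time variable alone, and paired over the positive frequencies. The field equation and positivity can be read off from the formula, the commutation relation is Plancherel's theorem, and the Hadamard condition holds because a lightlike covector has non-zero frequency. This yields a short proof of Lewandowski's existence theorem, including the Feynman Green operators and without his hypothesis of positive propagator type. The proof needs no deformation of the metric, no parametrix, no spectral theory and no correction by smooth kernels.
\end{abstract}

\section{Introduction}

\subsection{Linear fields on curved spacetimes}

A free bosonic field is specified by a globally hyperbolic Lorentzian manifold $M$, a real vector bundle $E$ over $M$ with an inner product, and a formally self-adjoint wave operator $P$ on $E$. The difference $G=G_+-G_-$ of the two causal Green operators turns the real test sections modulo $\ker G$ into a symplectic vector space, and the observables form the CCR-algebra over that space \cite{D1980,BGP2007}. This algebra involves no choices. A state on it has to be constructed separately, since a general spacetime has no time translation symmetry to single out a vacuum.

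\subsection{Quasifree states and the Hadamard condition}

A quasifree state is given by its two-point-function. This is a bidistribution $H=S+\frac i2G$, with $S$ real and symmetric, such that
\begin{equation}\label{TwoPoint}
 H[P\psi,\f]=0=H[\psi,P\f],\qquad H[\overline\psi,\psi]\geq0
\end{equation}
for all complex test sections $\psi,\f$. Renormalization requires in addition the Hadamard condition \cite{KW1991}. Its microlocal form \cite{R1996,SV2001} is
\begin{equation}\label{Hadamard}
 \WF(H)=\big\{(p,-\xi;q,\zeta)~\big|~(p,\xi)\sim(q,\zeta),\ \xi^\sharp\text{ future-directed}\big\}.
\end{equation}
Here $(p,\xi)\sim(q,\zeta)$ means that there are a lightlike geodesic $c$ and parameters $s,s'$ with
\begin{equation}\label{Relation}
 c(s)=p,\quad \dot c(s)=\xi^\sharp,\qquad c(s')=q,\quad \dot c(s')=\zeta^\sharp.
\end{equation}
Condition \eqref{Hadamard} determines $H$ up to a smooth kernel. The difficulty is to meet it together with the exact conditions \eqref{TwoPoint} and the exact antisymmetric part.

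Fulling, Narcowich and Wald \cite{FNW1981} solved this problem for the scalar field; see \cite{G2019} for a modern account. They deform the metric to an ultrastatic one through a globally hyperbolic interpolation, build the ultrastatic ground state by spectral theory, check that it is Hadamard, and carry it back by two Cauchy evolutions. Junker \cite{J1996} and G\'erard and Wrochna \cite{GW2014} use a pseudodifferential factorization of $P$ instead. For vector bundles, Lewandowski \cite{L2022} sums Hadamard series locally, corrects them to bisolutions and glues these by \v Cech cohomology. He obtains positivity on real sections, assuming that $P$ is of \emph{positive propagator type}, that is, that positivity is already known modulo smooth kernels. Islam and Strohmaier \cite{IS2020} removed this assumption by extending the Fourier integral operator construction of \cite{DH1972} to bundles. Fewster and Strohmaier \cite{FS2025} pointed out that a state requires positivity on complex sections, and achieved it by adding suitable smooth kernels.

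\subsection{This work}

We prove the main theorem of \cite{L2022}, in the stronger form reached in \cite{IS2020,FS2025}, by writing down $H$. Split $M=\R\times\Sigma$ and choose a real $f\in\D(\R)$ with $\int f^2=1$. With a positive weight $\rho$ determined by the metric, set $T\psi=f(t)\,\rho\,G\psi$. Then
\begin{equation}\label{Formula}
 H[\psi,\f]=\frac1\pi\int_0^\infty\tau\,\big(\widehat{T\psi}(-\tau),\widehat{T\f}(\tau)\big)_\Sigma\df\tau,
\end{equation}
where the hat is the Fourier transform in $t$ and $(\cdot,\cdot)_\Sigma$ is the bilinear $L^2$-pairing on $\Sigma$. The key fact is that the same integral over all $\tau\in\R$ equals $iG[\psi,\f]$ exactly, although nothing is assumed to be independent of $t$.

The theorem is known, and our contribution is the formula and the proof it gives. Its closest relatives are the states obtained by taking positive frequencies along the generators of a lightlike hypersurface \cite{KW1991,DMP2017,GW2016}. These require a suitable horizon, light cone or null infinity. We observe that averaging over time brings the symplectic form into the same normal form on every globally hyperbolic spacetime, with timelike curves in place of the generators. A smooth cut-off is also used by Brum and Fredenhagen \cite{BF2014}. They take the positive spectral part of $ifGf$, and prove the Hadamard property for static and expanding spacetimes with compact Cauchy hypersurfaces. Positive frequency integrals along timelike curves appear in Fewster's quantum inequality \cite{F2000}. The identity \eqref{TimeSlice} is the usual proof of the time-slice property \cite{D1980}, and the last step of Proposition \ref{PropWF} is a standard argument \cite{SV2001,SVW2002}.

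Section 2 lists the classical facts we use. Section 3 contains the construction, and Section 4 the wave front set and the main theorem. The only microlocal information needed about $P$ is the well-known wave front set of $G_\pm$ and $G$. The Appendix derives it from propagation of singularities, so that the theory of distinguished parametrices does not enter even indirectly.

\section{Preliminaries}

Throughout, $(M,g)$ is a connected globally hyperbolic Lorentzian manifold of dimension at least two and signature $(-,+,\dots,+)$, and $E\to M$ is a real vector bundle with a non-degenerate inner product $\braket\cdot\cdot$. We call $E$ Riemannian if this product is positive definite. Sections are complex unless stated otherwise, and all pairings are extended bilinearly. The wave operator $P=-g^{jk}\partial_j\partial_k+(\text{lower order})$ on $E$ is formally self-adjoint for $(\psi,\f)_M=\int_M\braket\psi\f\df V$.

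We identify $E^*$ with $E$, and hence the transpose of $P$ with $P$. An operator $K$ is identified with its kernel $K[\psi,\f]=(\psi,K\f)_M$, and $K^t[\psi,\f]:=K[\f,\psi]$.

\subsection{Wave operators and Green operators}

By \cite{BS2005}, we may assume
\[
 M=\R\times\Sigma,\qquad g=-\beta\df t^2+g_t,
\]
where $\beta>0$ is smooth, $\partial_t$ is future-directed and each $\{t\}\times\Sigma$ is a spacelike Cauchy hypersurface. The causal relation is closed. For compact $Z\subset M$ and $a\in\R$, the sets $J_+(Z)\cap\{t\leq a\}$ and $J_-(Z)\cap\{t\geq a\}$ are compact \cite[Appendix A.5]{BGP2007}.

There is a connection $\nabla$ on $E$ such that, with $\Box=-\dive\grad$,
\begin{equation}\label{Product}
 [P,h]=-2\nabla_{\grad h}+\Box h,\qquad h\in\CC(M)
\end{equation}
\cite[Section 1.5]{BGP2007}. There are unique real, sequentially continuous operators $G_\pm\colon\D(M,E)\to\CC(M,E)$ with
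\[
 PG_\pm\f=\f=G_\pm P\f,\qquad \supp G_\pm\f\subset J_\pm(\supp\f),
\]
and they satisfy $G_\pm^t=G_\mp$ \cite[Section 3.4]{BGP2007}. Thus $G=G_+-G_-$ obeys $PG=0=GP$ and $G^t=-G$.

\subsection{Wave front sets}

We use the Fourier kernel $e^{-ix\cdot\xi}$ and write $\WF'(K)=\{(p,\xi;q,\zeta)\mid(p,\xi;q,-\zeta)\in\WF(K)\}$. The set $\Delta:=\WF'(\id)$ is the diagonal of $T^*M\setminus0$. Since $\partial_t$ is timelike, the non-zero lightlike covectors form the disjoint union of
\[
 N^\pm:=\big\{(p,\xi)~\big|~g(\xi^\sharp,\xi^\sharp)=0,\ \pm\xi(\partial_t)>0\big\},
\]
and the relation $\sim$ preserves each of these two sets. Let $C$ be the graph of $\sim$ and $C^\pm:=C\cap(N^\pm\times N^\pm)$. A lightlike $\xi^\sharp$ is future-directed exactly if $\xi\in N^-$, so \eqref{Hadamard} says $\WF'(H)=C^+$.

We need two rules from \cite{H1990}. They apply to bundles componentwise.
\begin{itemize}
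 \item[(W1)] If $K$ is convolution on $\R^d$ with a tempered distribution whose Fourier transform is supported in a closed cone $\Gamma$, then $\WF'(K)\subset\{(p,\xi;q,\xi)\mid\xi\in\Gamma\setminus0\}$ (Lemma 8.1.7 and Theorem 8.2.4 there).
 \item[(W2)] Suppose that both covectors are non-zero at all points of $\WF'(K_1)$ and $\WF'(K_2)$, and that the projection $\supp K_2\ni(p,q)\mapsto q$ is proper. Then $\WF'(K_1K_2)\subset\WF'(K_1)\circ\WF'(K_2)$ (Theorem 8.2.14 there).
\end{itemize}

The following is classical \cite{DH1972}; for bundles, see \cite[Theorem A.5]{S2010}, \cite[Theorem 1.1(c)]{F2025} or the Appendix.

\begin{Prop}\label{PropGreen}
 We have $\WF'(G_\pm)\subset\Delta\cup C$ and $\WF'(G)=C$.
\end{Prop}

\subsection{The prototype}

The following example is not used later, but it shows what \eqref{Formula} does. A single mode of the Minkowski field has $P=\partial_t^2+\omega^2$, $\rho=1$ and $G(t,t')=\omega^{-1}\sin\omega(t-t')$. The Fourier transform of $fG(\cdot,t')$ is
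\[
 \frac1{2i\omega}\Big(\hat f(\tau-\omega)\,e^{-i\omega t'}-\hat f(\tau+\omega)\,e^{i\omega t'}\Big).
\]
On $\tau\geq0$ the second term decays rapidly as $\omega\to\infty$. Since $|\hat f|^2$ is even with integral $2\pi$, formula \eqref{Formula} gives $H(t,t')=\frac1{2\omega}e^{i\omega(t-t')}+O(\omega^{-\infty})$. So the cut-off changes the ground state only by terms that decay rapidly with the energy.

\section{Construction}

\subsection{A normal form for the causal propagator}

\begin{Lem}\label{LemMetric}
 Parallel transport along the curves $t\mapsto(t,x)$ preserves $\braket\cdot\cdot$.
\end{Lem}

\begin{proof}
 Let $X=\grad t=-\beta^{-1}\partial_t$. As a commutator of formally self-adjoint operators, $[P,t]=-2\nabla_X-\dive X$ is formally skew-adjoint. By the divergence theorem, this means
 \[
  \int_M\big(\braket{\nabla_Xu}{v}+\braket{u}{\nabla_Xv}-X\braket uv\big)\df V=0,\qquad u,v\in\D(M,E).
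 \]
 The integrand is $\CC(M)$-linear in $u$, so it vanishes identically.
\end{proof}

We use this transport to identify $E_{(t,x)}$ with $E_{(0,x)}$. Then $\nabla_{\partial_t}=\partial_t$, and the inner product does not depend on $t$. Let $\mu$ be the volume measure of $(\Sigma,g_0)$, and define the smooth function $\rho>0$ by
\[
 \mathrm dV=\beta\rho^2\df t\df\mu.
\]
Fix a real $f\in\D(\R)$ with $\int f^2\df t=1$, regard it as a function on $M$, and set
\[
 T\psi:=f\rho\,G\psi.
\]
The support of $T\psi$ lies in $\big(J_+(\supp\psi)\cup J_-(\supp\psi)\big)\cap(\supp f\times\Sigma)$, which is compact. Hence $T$ is a real, sequentially continuous operator on $\D(M,E)$, and $TP=0$.

\begin{Prop}\label{PropNormal}
 For all $\psi,\f\in\D(M,E)$,
 \begin{equation}\label{NormalForm}
  G[\psi,\f]=-2\int_{\R\times\Sigma}\braket{T\psi}{\partial_tT\f}\df t\df\mu.
 \end{equation}
\end{Prop}

\begin{proof}
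 Let $\chi(t)=\int_{-\infty}^tf^2$, which is $0$ for early and $1$ for late times. The section
 \[
  w:=\chi G\f-G_+\f=-(1-\chi)G_+\f-\chi G_-\f
 \]
 has compact support, and $Pw=[P,\chi]G\f-\f$. From $GPw=0$ we get
 \begin{equation}\label{TimeSlice}
  G\f=G[P,\chi]G\f.
 \end{equation}
 We have $\grad\chi=-\beta^{-1}f^2\partial_t$ and $\Box\chi=(\beta\rho^2)^{-1}\partial_t(f^2\rho^2)$. So \eqref{Product} gives
 \[
  [P,\chi]u=\frac{2f^2}{\beta}\,\partial_tu+\frac{\partial_t(f^2\rho^2)}{\beta\rho^2}\,u=\frac{2f}{\beta\rho}\,\partial_t(f\rho u).
 \]
 Together with $G^t=-G$, this yields $G[\psi,\f]=-\big(G\psi,\frac{2f}{\beta\rho}\partial_tT\f\big)_M$, which is \eqref{NormalForm}.
\end{proof}

\subsection{The positive frequency part}

For $w\in\D(M,E)$, let $\hat w(\tau,x)=\int e^{-i\tau t}w(t,x)\df t$. With $(u,v)_\Sigma=\int_\Sigma\braket uv\df\mu$, put
\[
 B_\tau(\psi,\f):=\big(\widehat{T\psi}(-\tau),\widehat{T\f}(\tau)\big)_\Sigma.
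\]
This is a rapidly decreasing function of $\tau$. We define
\begin{equation}\label{DefHS}
 H[\psi,\f]:=\frac1\pi\int_0^\infty\tau\,B_\tau(\psi,\f)\df\tau,\qquad
 S[\psi,\f]:=\frac1{2\pi}\int_\R|\tau|\,B_\tau(\psi,\f)\df\tau.
\end{equation}

\begin{Prop}\label{PropAlgebra}
 The form $S$ is real and symmetric, $H=S+\frac i2G$, and $H[P\psi,\f]=0=H[\psi,P\f]$. Moreover, $H$ is the kernel of the sequentially continuous operator $\D(M,E)\to\CC(M,E)$ given by
 \begin{equation}\label{Operator}
  H=-GR,\qquad R:=\frac f{\beta\rho}\,AT,\qquad (Aw)(t,x):=\frac1\pi\int_0^\infty\tau\,e^{i\tau t}\,\hat w(\tau,x)\df\tau.
 \end{equation}
\end{Prop}

\begin{proof}
 Exchanging $\psi$ and $\f$ turns $B_\tau$ into $B_{-\tau}$, and for real $\psi,\f$ so does complex conjugation. Hence $S$ is symmetric and real. By Plancherel's theorem in $t$, \eqref{NormalForm} reads
 \[
  iG[\psi,\f]=\frac1\pi\int_\R\tau\,B_\tau(\psi,\f)\df\tau,
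 \]
 so $H=S+\frac i2G$. The field equation follows from $TP=0$.

 The operator $A\colon\D(M,E)\to\CC(M,E)$ is continuous and does not enlarge supports in the variable $x$. Therefore $R$, like $T$, is sequentially continuous on $\D(M,E)$ and maps sections supported in a given compact set to sections supported in a fixed compact set. Finally,
 \[
  H[\psi,\f]=\int_{\R\times\Sigma}\braket{T\psi}{AT\f}\df t\df\mu=(G\psi,R\f)_M=-(\psi,GR\f)_M.\qedhere
 \]
\end{proof}

\section{Hadamard two-point-functions}

\subsection{Singularity structure}

\begin{Prop}\label{PropWF}
 We have $\WF'(H)=C^+$ and $\WF'(H^t)=C^-$.
\end{Prop}

\begin{proof}
 The kernel of $A$ is supported in $\{x=x'\}$. In a chart of $\Sigma$ and a local frame of $E$ independent of $t$, the operator $A$ is the Fourier multiplier $2\max(\tau,0)$. By (W1), every $(p',\xi';q',\zeta')\in\WF'(A)$ satisfies
 \[
  \xi'\neq0,\qquad\zeta'\neq0,\qquad\xi'(\partial_t)=\zeta'(\partial_t)\geq0.
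 \]
 Proposition \ref{PropGreen} gives $\WF'(T)\subset\WF'(G)=C$. The support property of $T$ and $R$ noted above is the properness required in (W2). Applying (W2) twice to \eqref{Operator}, we obtain
 \[
  \WF'(H)\subset C\circ\WF'(A)\circ C.
 \]
 In this composition $\xi'$ and $\zeta'$ have to be lightlike, so they lie in $N^+$. Since $\sim$ preserves $N^+$, it follows that $\WF'(H)\subset N^+\times N^+$. Transposition gives $\WF'(H^t)\subset N^-\times N^-$.

 These two sets are disjoint, so no singularities cancel in $H-H^t=iG$. Hence $C=\WF'(G)$ is the union of $\WF'(H)$ and $\WF'(H^t)$, and the claim follows.
\end{proof}

Let $C_F$ and $C_{aF}$ be the parts of $C$ on which $s>s'$ and $s<s'$ in \eqref{Relation}. A Feynman Green operator is a sequentially continuous $K\colon\D(M,E)\to\CC(M,E)$ with $PK=KP=\id$ and $\WF'(K)=\Delta\cup C_F$. For an anti-Feynman Green operator, $C_F$ is replaced by $C_{aF}$. The next theorem allows an indefinite inner product.

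\begin{Thm}\label{ThmFeynman}
 The bisolution $H=S+\frac i2(G_+-G_-)$ satisfies the Hadamard condition \eqref{Hadamard}, and
 \begin{equation}\label{Feynman}
  G_F:=iS+\tfrac12(G_++G_-),\qquad G_{aF}:=-iS+\tfrac12(G_++G_-)
 \end{equation}
 are a Feynman and an anti-Feynman Green operator.
\end{Thm}

\begin{proof}
 The first claim is Proposition \ref{PropWF}. For the second, write
 \[
  G_F=iH+G_+=iH^t+G_-.
 \]
 By Proposition \ref{PropAlgebra}, $G_F$ is sequentially continuous and $PG_F=G_FP=\id$. In particular $\Delta\subset\WF'(G_F)$. Propositions \ref{PropGreen} and \ref{PropWF} give $\WF'(G_F)\subset\Delta\cup C$. Since $M$ has no closed causal curves, the part of $\WF'(G_F)$ over $p=q$ is exactly $\Delta$.

 The open sets $\{p\notin J_+(q)\}$ and $\{p\notin J_-(q)\}$ cover $\{p\neq q\}$. On the first one $G_F=iH$, and on the second one $G_F=iH^t$. So over $p\neq q$, the set $\WF'(G_F)$ consists of the points of $C^+$ with $p$ in the past of $q$ and the points of $C^-$ with $p$ in the future of $q$. In both cases the condition is $s>s'$, so these points form $C_F$. The kernel $G_{aF}$ is the complex conjugate of $G_F$. Conjugation changes the sign of all covectors and thus exchanges $C_F$ and $C_{aF}$.
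\end{proof}

\subsection{Positivity}

\begin{Thm}\label{MainTheorem}
 Let $P$ be a formally self-adjoint wave operator on a Riemannian vector bundle $E$ over a globally hyperbolic Lorentzian manifold $M$. Then the real symmetric bidistribution $S$ in \eqref{DefHS} makes $H=S+\frac i2(G_+-G_-)$ a Hadamard two-point-function. That is, $H$ has the wave front set \eqref{Hadamard}, and all complex $\psi,\f\in\D(M,E)$ satisfy
 \[
  H[P\psi,\f]=0=H[\psi,P\f],\qquad H[\psi,\f]-H[\f,\psi]=i(G_+-G_-)[\psi,\f],\qquad H[\overline\psi,\psi]\geq0.
 \]
 Furthermore, \eqref{Feynman} defines a Feynman and an anti-Feynman Green operator.
\end{Thm}

\begin{proof}
 By Proposition \ref{PropAlgebra} and Theorem \ref{ThmFeynman}, only positivity remains. As $T$ is real, $\widehat{T\overline\psi}(-\tau)$ is the complex conjugate of $\widehat{T\psi}(\tau)$. Hence
 \[
  H[\overline\psi,\psi]=\frac1\pi\int_0^\infty\tau\,\big\|\widehat{T\psi}(\tau)\big\|^2_{L^2(\Sigma)}\df\tau\geq0.\qedhere
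 \]
\end{proof}

\begin{Rmk}
 Theorem \ref{MainTheorem} contains the main theorem of \cite{L2022}, where the second argument is written as a section of $E^*$. The commutator identity appears in the preprint version of that paper with the factor $\frac i2$. That is the factor in the antisymmetric part $\frac12(H-H^t)$, and for $H-H^t$ the definition of $H$ forces the factor $i$. The hypothesis of positive propagator type is now a consequence, because $\frac i2(G_{aF}-G_F)=S$ is non-negative by \eqref{DefHS}.
\end{Rmk}

The only choices in \eqref{DefHS} are the splitting of $M$ and the function $f$. In particular, $H$ is invariant under every automorphism of $(M,g,E,\braket\cdot\cdot,P)$ that preserves $t$. The metric is never modified, and no assumption is made on spatial infinity or on the lower order terms of $P$ beyond self-adjointness. As in \cite{L2022}, the state is not claimed to be pure. For the scalar field, pure Hadamard states are provided by the deformation argument \cite{FNW1981,G2019}.

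\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Proposition \ref{PropGreen}}

We use elliptic regularity and propagation of singularities in the following form; see \cite[Theorem 6.1.1]{DH1972} and, for systems, \cite[Theorem 4.2]{De1982}. Let $Q$ be a differential operator with principal symbol $m\cdot\id$, where $m$ is real, and let $u$ be a distributional section. Then $\WF(u)\setminus\WF(Qu)\subset m^{-1}(0)$. Moreover, a null bicharacteristic of $m$ that avoids $\WF(Qu)$, and whose projection to the base has nowhere vanishing velocity, is either contained in $\WF(u)$ or disjoint from it. We apply this on $M\times M$, with $Q$ equal to $P$ acting in one of the two variables.

\medskip\noindent\emph{Upper bounds.}
Let $(p,\xi;q,\zeta)\in\WF'(G_\pm)\setminus\Delta$, and assume first that $\xi\neq0$. Since $PG_\pm=\id$, the covector $\xi$ is lightlike. Let $\gamma$ be its equivalence class under $\sim$. If $(q,\zeta)\notin\gamma$, then $\gamma\times\{(q,\zeta)\}$ avoids $\Delta$ and therefore lies in $\WF'(G_\pm)$. But the underlying geodesic meets every level set of $t$, and $G_\pm$ vanishes near $(p',q)$ when $\pm(t(p')-t(q))<0$. This is a contradiction, so $(p,\xi)\sim(q,\zeta)$. The case $\xi=0\neq\zeta$ is excluded by applying this result to $G_\pm^t=G_\mp$. Thus $\WF'(G_\pm)\subset\Delta\cup C$. Since $PG=0$, only lightlike covectors occur in $\WF'(G)$, and so $\WF'(G)\subset C$.

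\medskip\noindent\emph{Lower bound.}
Let $\gamma$ be an equivalence class of $\sim$. Because $PG=0=GP$, the set $\gamma\times\gamma$ is either contained in $\WF'(G)$ or disjoint from it. We assume the latter and derive a contradiction by geometrical optics. Take $(p,\xi)\in\gamma$ with $t(p)=0$, and put $K_\pm\f:=(G_\pm\f)(p)$ and $K:=K_+-K_-$. The distribution $K$ is the restriction of $G$ to $\{p\}\times M$. By the upper bound and \cite[Theorem 8.2.4]{H1990}, our assumption implies $(p,-\xi)\notin\WF(K)$.

Near $p$, choose a real solution $\theta$ of the eikonal equation $g(\grad\theta,\grad\theta)=0$ with $\mathrm d\theta(p)=\xi$. The field $\grad\theta$ is transversal to the level sets of $t$ and annihilates $\theta$. So a relatively compact neighbourhood $U=(-\varepsilon,\varepsilon)\times Y$ of $p$ has coordinates $(t,y)$ such that $y$ is constant along $\grad\theta$ and $y_1=\theta$. If $U$ is small enough, the definition of the wave front set gives
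\[
 K(e^{i\lambda\theta}b)=O(\lambda^{-\infty})\quad\text{as }\lambda\to+\infty,\qquad b\in\D(U,E).
\]
Let $n$ exceed the order of the distribution $K_+$ on $U$.

By \eqref{Product}, $P(e^{i\lambda\theta}a)=e^{i\lambda\theta}(i\lambda La+Pa)$, where $L=[P,\theta]$ is a first order ordinary differential operator along the curves of constant $y$. Solve $La_0=0$ with data on $\{t=0\}$ that have compact support in $Y$ and satisfy $a_0(p)\neq0$. Then solve $iLa_j=-Pa_{j-1}$ with zero data for $j=1,\dots,n$. All $a_j$ have compact support in $y$, uniformly in $t$, and
\[
 u_\lambda:=e^{i\lambda\theta}\sum_{j=0}^n\lambda^{-j}a_j\qquad\text{satisfies}\qquad Pu_\lambda=\lambda^{-n}e^{i\lambda\theta}Pa_n.
\]
Let $h\in\D((-\varepsilon,\varepsilon))$ be a function of $t$ that equals $1$ near $0$. Write $[P,h]u_\lambda=v_\lambda+v_\lambda'$, with $v_\lambda$ supported in $\{t<0\}$ and $v'_\lambda$ in $\{t>0\}$. Then $K_+v_\lambda'=0=K_-v_\lambda$. Since $hu_\lambda\in\D(U,E)$, we obtain
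\[
 e^{i\lambda\theta(p)}a_0(p)=u_\lambda(p)=K_+P(hu_\lambda)=K_+(hPu_\lambda)+Kv_\lambda.
\]
The first term on the right is $O(\lambda^{-1})$ by the choice of $n$. The second is a finite sum of terms $\lambda^kK(e^{i\lambda\theta}b)$ and hence $O(\lambda^{-\infty})$. This contradicts $a_0(p)\neq0$. Therefore $\WF'(G)=C$.\qed

\end{document}
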